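\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,array,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\surfo}{\mathbf{S}_{\triangle}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Stap}{\operatorname{Stab}^{\circ}}
\newcommand{\FQuad}{\operatorname{FQuad}}
\newcommand{\Hom}{\operatorname{Hom}}
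\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Cone}{\operatorname{Cone}}
\newenvironment{numbers}{\begin{enumerate}[label=\arabic*$^\circ$.]}{\end{enumerate}}

\begin{document}
\title[Higher connectivity of stability spaces]{Higher connectivity of stability spaces\\ for decorated marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the 3-Calabi--Yau category of an unpunctured marked surface of genus $g\ge1$ with $b$ boundary components and $m$ marked points. We prove that the principal component of its space of stability conditions has trivial homotopy groups in all degrees below $2g+2b+m-4$, and that this bound is optimal in genus one. More generally, strata of differentials with $n$ simple zeros satisfy the $K(\pi,1)$ conjecture in degrees below $n-2g$.
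\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stability conditions from surfaces}
Let $\surf$ be an unpunctured marked surface of genus $g$, with $b$ boundary components and $m$ marked points. A triangulation of $\surf$ determines a quiver with potential, and hence a 3-Calabi--Yau category $\D_{fd}(\surf)$. Let $\Stap(\surf)$ be the principal component of its space of stability conditions. Bridgeland--Smith \cite{BS} identified the quotient of $\Stap(\surf)$ by autoequivalences with a moduli space of quadratic differentials.

The topology of $\Stap(\surf)$ itself has been the target of a series of papers. Qiu \cite{Q1} realized the spherical twist group as a group of braids on the decorated surface $\surfo$. Qiu--Zhou computed dimensions of Homs as intersection numbers on $\surfo$ \cite{QZ1}, and then gave presentations of this group \cite{QZ2}. King--Qiu \cite{KQ} used the presentations to study $\pi_1\Stap(\surf)$, and concluded that it is trivial. Since this method works with generators and relations, it does not reach the higher homotopy groups.

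Behind these papers lies the expectation that components of stability spaces are contractible, cf.\ \cite[Remark~3.4]{B}. Its counterpart for strata of differentials is the $K(\pi,1)$ conjecture of Kontsevich--Zorich \cite{KZ}. Contractibility holds in finite type \cite{QW}. However, Chen--Huang--Qiu--Yu have recently found counterexamples to both conjectures, first in genus one \cite{CHQY1} and then in higher genus \cite{CHQY2}. This leaves the question of how many homotopy groups do vanish.

\subsection{Contractibility in a range}
We show that the contractibility conjecture is correct in a range of degrees which grows linearly with each of $g$, $b$ and $m$. In genus zero the question reduces to the asphericity of configuration spaces, so we assume $g\ge1$ throughout.

\begin{thm}[Theorem~\ref{thm:main}]
Put $\kappa=2g+2b+m-4$.
\begin{numbers}
\item $\pi_i\Stap(\surf)=0$ for all $i<\kappa$.
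\item If $g=1$, then $H_\kappa(\Stap(\surf);\ZZ)$ has infinite rank. Thus the first non-trivial homotopy group lies exactly in degree $\kappa$.
\end{numbers}
\end{thm}

The number $\kappa$ is the number of decorating points of $\surfo$ minus $2g$. The proof works for any stratum of differentials with enough simple zeros, and gives the ranges in Table~\ref{table}. We do not prove that the bound is optimal for $g\ge2$.

\begin{table}[ht]
\caption{Vanishing ranges for homotopy groups}\label{table}
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|l|c|c|}\hline
Space & Simple zeros & $\pi_i=0$ for\\ \hline
$\Stap(\surf)$ & $4g+2b+m-4$ & $i<2g+2b+m-4$\\ \hline
$\Stap$ of Haiden's category $\mathcal C_{g,b}$ & $4g+b-4$ & $i<2g+b-4$\\ \hline
Teichm\"uller cover of a stratum & $n$ & $i<n-2g$\\ \hline
\end{tabular}
\end{table}

We have $\kappa\ge2$ unless $\surf$ is the \emph{once-marked torus}, that is, $g=b=m=1$. For every other surface, part $1^\circ$ gives a new proof of the King--Qiu theorem, which uses no presentation. For the once-marked torus, part $2^\circ$ says that $\Stap(\surf)$ is \emph{not} simply connected, so this surface has to be excluded from their theorem. We confirm the exception by a separate algebraic computation (Proposition~\ref{prop:braid}).

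\subsection{Linear systems and Abel--Jacobi maps}
The zeros of a differential form a configuration of $n$ points lying in a fixed fibre of the Abel--Jacobi map. Configuration spaces are aspherical, so our problem is to measure the failure of this map to be a fibration. The key observation is that the failure comes from a subset of dimension at most $g-1$ in each linear system $\PP^{n-g}$. A general plane of dimension $n-2g$ avoids that subset, yet it sees all homotopy groups in lower degrees.

The closest earlier work is the following.
\begin{numbers}
\item Dolgachev--Libgober \cite{DL} related fundamental groups of discriminant complements to the Abel--Jacobi map, and Shimada \cite{Sh} studied homotopy exact sequences for $\pi_1$ of algebraic fibre spaces. Our comparison of fibres is in the same tradition.
\item Qiu \cite{Q2} and Salter \cite{Sa} described fundamental groups of strata with many simple zeros. For results on their low-degree cohomology, see the references in \cite[\S1.1]{CHQY1}.
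\item The upper bound in genus one adapts the localization argument of \cite{CHQY1}. That argument goes back to the study of generic sections of arrangements by Hattori \cite{Hat} and Dimca--Papadima \cite{DP}. Combined with our lower bound, it locates the first non-trivial homotopy group.
\end{numbers}

\subsection{Context}
Section~\ref{sec:pre} recalls the background and translates the problem to Teichm\"uller space. Section~\ref{sec:conn} proves the lower bound on connectivity, and Section~\ref{sec:one} proves the upper bound in genus one. Section~\ref{sec:main} deduces the results on stability conditions and examines the once-marked torus. Appendix~\ref{app} contains a lemma on submersions, which uses nothing from the other sections.

\section{Preliminaries}\label{sec:pre}

A space is \emph{$k$-connected} if it is non-empty and $\pi_i=0$ for $i\le k$. A map, or a pair, is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected. A $k$-connected map is bijective on $\pi_i$ for $i<k$, and $k$-connectedness of a pair is preserved by pulling back a covering.

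\subsection{Categories and framed quadratic differentials}
We work over $\CC$. For a quiver with potential, let $\Gamma$ be its completed Ginzburg dg algebra. The finite dimensional derived category $\D_{fd}(\Gamma)$ is 3-Calabi--Yau, and its canonical heart consists of the finite dimensional modules over the Jacobian algebra. We write $\Hom^\ZZ(A,A')=\bigoplus_i\Hom(A,A'[i])$. A spherical object $S$ has the twist functor
\[
\phi_S(A)=\Cone\big(S\otimes\Hom^\ZZ(S,A)\to A\big).
\]
The category $\D_{fd}(\surf)$ is $\D_{fd}(\Gamma)$ for the quiver with potential of a triangulation of $\surf$, see \cite[\S2]{QZ1}. The component $\Stap(\surf)$ is the one containing the stability conditions with the canonical heart.

Let $m_1,\dots,m_b$ be the numbers of marked points on the boundary components of $\surf$. The decorated surface $\surfo$ is $\surf$ with a set $\triangle$ of
\[
\aleph=4g+2b+m-4
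\]
interior points. Consider quadratic differentials $\varphi$ on compact Riemann surfaces of genus $g$, with simple zeros and with poles of orders $m_j+2$. An \emph{$\surfo$-framing} of $\varphi$ is an isotopy class of diffeomorphisms from $\surf$ to the real oriented blow-up at the poles. It must send $\triangle$ to the zeros, and the marked points to the asymptotic horizontal directions. Let $\FQuad(\surfo)$ be the moduli space of framed differentials.

\begin{theorem}[{\cite[\S4]{KQ}, building on \cite{BS,Q1}}]\label{thm:KQ}
The space $\Stap(\surf)$ is isomorphic to a connected component of $\FQuad(\surfo)$.
\end{theorem}

This identification is the only result of \cite{KQ} used in the proof of our main theorem. It does not depend on presentations of braid twist groups.

\subsection{Teichm\"uller spaces}\label{sec:teich}
Fix integers $g\ge1$, $b\ge0$, $d\ge1$, $n$ and $k_1,\dots,k_b$ such that
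\begin{equation}\label{eq:data}
2g-2+b>0,\qquad n+\sum_jk_j=d(2g-2),\qquad \kappa:=n-2g\ge1.
\end{equation}
Let $\Sigma$ be a closed oriented surface of genus $g$, with disjoint subsets $P=\{p_1,\dots,p_b\}$ and $\triangle$, where $|\triangle|=n$. Let $\TT$ and $\TT_\triangle$ be the Teichm\"uller spaces of $(\Sigma,P)$ and $(\Sigma,P\cup\triangle)$. Both are contractible. A point of $\TT_\triangle$ determines a curve $X\in\TT$ and a reduced divisor $D$ of degree $n$ on $X\setminus P$. By the Birman exact sequence, $\TT_\triangle$ is the universal cover of the space of such pairs $(X,D)$, and the deck group is the surface braid group of $\Sigma\setminus P$. Put
\[
\QQ=\Big\{(X,D)\in\TT_\triangle\;\Big|\;D+\sum_jk_jp_j\sim dK_X\Big\}.
\]
This is the Teichm\"uller cover of the projectivized stratum of $d$-differentials with $n$ simple zeros and with order $k_j$ at $p_j$.

The marking identifies the Jacobian of every $X\in\TT$ with $H_1(\Sigma;\RR)/H_1(\Sigma;\ZZ)$. Let
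\[
B=\TT\times H_1(\Sigma;\RR).
\]
For $\beta=(X,v)\in B$, let $L_\beta$ be the translate by $v$ of the line bundle $K_X^{d}(-\sum k_jp_j)$. Then $B$ is the universal cover of the relative Picard variety $\Pic^n$ over $\TT$, from which it inherits a complex structure. The Abel--Jacobi map $D\mapsto\mathcal O(D)$ lifts to a holomorphic map
\[
\alpha\colon\TT_\triangle\to B
\]
over $\TT$, and
\begin{equation}\label{eq:Q}
\QQ=\bigsqcup_{\lambda\in H_1(\Sigma;\ZZ)}\QQ_\lambda,\qquad \QQ_\lambda=\alpha^{-1}(\TT\times\{\lambda\}).
\end{equation}

\begin{lemma}\label{lem:compare}
Take $d=2$, $k_j=-(m_j+2)$ and $n=\aleph$. Then $\FQuad(\surfo)$ is homotopy equivalent to a covering of $\QQ$ with deck group $\ZZ^{b-1}$.
\end{lemma}

\begin{proof}
Obtain $\Sigma$ by collapsing each boundary component of $\surf$ to a point. Let $\QQ^*\to\QQ$ be the $\CC^*$-bundle of differentials with the prescribed divisor. The framings which induce a given point of $\QQ^*$ differ by fractional boundary twists, where the $j$th generator turns the $j$th boundary component by one marked point. So $\FQuad(\surfo)\to\QQ^*$ is a principal $\ZZ^b$-covering.

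The rescaling $\varphi\mapsto e^t\varphi$ lifts to an action of $\CC$ on $\FQuad(\surfo)$. As $t$ runs from $0$ to $2\pi i$, the asymptotic directions at each pole turn by one step. Hence $2\pi i$ acts as $\pm(1,\dots,1)\in\ZZ^b$. It follows that $\FQuad(\surfo)$ is a principal $\CC$-bundle over a covering of $\QQ$ with deck group $\ZZ^b/\ZZ(1,\dots,1)$.
\end{proof}

\subsection{Topological preparation}
We use two classical results. The first is Thom's first isotopy lemma \cite[Part~I, \S1.5]{GM}. It says that a proper smooth map from a Whitney stratified space to a manifold, which is a submersion on each stratum, is locally trivial in a way that preserves the strata. The second is the Zariski--Lefschetz theorem.

\begin{theorem}[{\cite{HL}, see also \cite{GM,DP}}]\label{thm:ZL}
Let $F\subset\PP^N$ be the complement of a hypersurface, and let $\Lambda\subset\PP^N$ be a general linear subspace of dimension $k$. Then $(F,F\cap\Lambda)$ is $k$-connected. If the hypersurface is a union of hyperplanes and $k=N-1$, it suffices that $\Lambda$ contains no non-empty intersection of these hyperplanes.
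\end{theorem}

\section{Connectivity of strata}\label{sec:conn}

Keep the data \eqref{eq:data}. Since $n\ge2g+1$, the Abel--Jacobi map $\Sym^nX\to\Pic^nX$ is a projective bundle with fibres $|L_\beta|\cong\PP^{n-g}$, and each $L_\beta$ is very ample. Let
\[
F_\beta=\{D\in|L_\beta| \;:\; D\text{ is reduced and disjoint from }P\}.
\]
It is the complement of a hypersurface in $|L_\beta|$. The union $Y$ of all the $F_\beta$ is a dense open subset of a projective bundle over $B$. In particular $Y$ is connected and $Y\to B$ is a surjective submersion. Moreover, $Y$ is a covering of the space of pairs $(X,D)$, so $\alpha$ factors through a covering map $\TT_\triangle\to Y$.

\subsection{Good planes}
Write a divisor $D\in\Sym^nX$ as
\begin{equation}\label{eq:D}
D=\sum_{j=1}^br_jp_j+\sum_{a=1}^se_ax_a,\qquad r_j\ge0,\quad e_a\ge1,
\end{equation}
where the points $x_a\in X\setminus P$ are distinct. The \emph{type} of $D$ consists of the vector $(r_j)$ and the multiset $\{e_a\}$. Types stratify $\Sym^nX$, and also the relative symmetric product over $\TT$.

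These are Whitney stratifications. Indeed, choose coordinates on the universal curve near the points $x_a$ and along the sections $p_j$. Near $D$, the relative symmetric product is then the product of an open subset of $\TT$ with spaces of monic polynomials of degrees $r_j$ and $e_a$. Translating the roots near each $x_a$ shows that the stratification is locally holomorphically trivial along every stratum. The Whitney conditions hold at a general point of a stratum, and hence they hold everywhere.

\begin{definition}
A linear subspace $\Lambda\subset|L_\beta|$ of dimension $\kappa$ is a \emph{good plane} if, as a submanifold of $\Sym^nX$, it is transverse to every stratum.
\end{definition}

Transversality is required in $\Sym^nX$, not just in $|L_\beta|$. This is what makes the notion stable when $\beta$ moves.

\begin{lemma}\label{lem:exist}
For every $\beta\in B$, a general linear subspace of $|L_\beta|$ of dimension $\kappa$ is good.
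\end{lemma}

\begin{proof}
Let $D$ be as in \eqref{eq:D}. The points $x_1,\dots,x_s$ are local coordinates on its stratum. The codifferential of the Abel--Jacobi map along the stratum is
\[
H^0(X,K_X)\to\bigoplus_aT^*_{x_a}X,\qquad \omega\mapsto\big(e_a\,\omega(x_a)\big)_a.
\]
So the stratum is transverse to the fibre through $D$, unless some $\omega\ne0$ vanishes at all the $x_a$.

Let $N\subset|L_\beta|$ be the constructible set of divisors for which such an $\omega$ exists. For a fixed $[\omega]\in\PP H^0(X,K_X)$, only finitely many effective divisors of degree $n$ are supported on $P$ and the zeros of $\omega$. Hence
\[
\dim N\le g-1.
\]
As $\kappa+(g-1)<n-g=\dim|L_\beta|$, a general $\Lambda$ of dimension $\kappa$ misses the closure $\overline N$.

Outside $\overline N$, each stratum meets $|L_\beta|$ transversely, in a smooth variety. By Bertini's theorem, a general $\Lambda$ is transverse inside $|L_\beta|$ to these finitely many varieties. Such a $\Lambda$ is transverse to the strata in $\Sym^nX$.
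\end{proof}

Let $\GG$ be the set of pairs $(\beta,\Lambda)$ with $\Lambda$ good. It is a subset of a Grassmann bundle over $B$.

\begin{lemma}\label{lem:family}
The set $\GG$ is open, and the spaces $F_\beta\cap\Lambda$ are the fibres of a locally trivial fibration over $\GG$.
\end{lemma}

\begin{proof}
The strata of the relative symmetric product submerse onto $\TT$. So $\Lambda$ is good if and only if it is transverse to these relative strata. For a compact submanifold, transversality to a Whitney stratification is preserved by small perturbations. Hence $\GG$ is open.

Let $\mathcal I\to\GG$ be the universal plane, which is a proper submersion. It maps to the relative symmetric product, and this map is transverse to the strata on each fibre of $\mathcal I\to\GG$. Therefore the preimages of the strata form a Whitney stratification of $\mathcal I$, and each of them submerses to $\GG$. Apply Thom's first isotopy lemma and restrict to the open stratum.
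\end{proof}

\begin{proposition}\label{prop:good}
For every $(\beta,\Lambda)\in\GG$, the pair $(F_\beta,F_\beta\cap\Lambda)$ is $\kappa$-connected.
\end{proposition}

\begin{proof}
Fix $\beta$. By Lemmas~\ref{lem:exist} and~\ref{lem:family}, the good planes form an open subset of the Grassmannian which contains a dense Zariski open subset. So this subset is connected. Join $\Lambda$ through good planes to a plane $\Lambda'$ for which Theorem~\ref{thm:ZL} applies. Trivializing the fibration of Lemma~\ref{lem:family} along the path gives a homeomorphism $F_\beta\cap\Lambda\cong F_\beta\cap\Lambda'$. It commutes with the two inclusions into $F_\beta$ up to homotopy, and the claim follows.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:conn}
For any data \eqref{eq:data} and any $\lambda\in H_1(\Sigma;\ZZ)$, the space $\QQ_\lambda$ is $(\kappa-1)$-connected.
\end{theorem}

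\begin{proof}
We check the hypothesis of Lemma~\ref{lem:sub} for the submersion $\alpha\colon\TT_\triangle\to B$, with $k=\kappa$. The set $\GG$ is open in a bundle over $B$, and it surjects onto $B$. So every point of $B$ lies in a ball $U$ with a smooth section $\beta\mapsto\Lambda_\beta$ of $\GG$. The union of the spaces $F_\beta\cap\Lambda_\beta$ is a closed submanifold of $Y|_U$ which submerses onto $U$. It is a trivial fibration over $U$ by Lemma~\ref{lem:family}, and its inclusion is fibrewise $\kappa$-connected by Proposition~\ref{prop:good}. Its preimage under the covering $\TT_\triangle\to Y$ has the same properties, as required.

Since $B$ is contractible, Lemma~\ref{lem:sub} shows that $\alpha^{-1}(\beta)\to\TT_\triangle$ is bijective on $\pi_i$ for $i<\kappa$. But $\TT_\triangle$ is contractible. Hence every fibre $\alpha^{-1}(\beta)$ is $(\kappa-1)$-connected.

The hypothesis of Lemma~\ref{lem:sub} is inherited by the restriction $\QQ_\lambda\to\TT\times\{\lambda\}$ of $\alpha$, whose base is again contractible. A second application of the lemma shows that $\QQ_\lambda$ has the same $\pi_i$ as these fibres for $i<\kappa$.
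\end{proof}

In particular, \eqref{eq:Q} is the decomposition of $\QQ$ into connected components.

\section{Optimality in genus one}\label{sec:one}

In this section $g=1$ and $k_j=-r_j$ with $r_j\ge1$. Thus $n=\sum r_j\ge3$ and $\kappa=n-2$.

\subsection{The local model}
Choose a map $j\colon\{1,\dots,n\}\to\{1,\dots,b\}$ whose fibres have sizes $r_1,\dots,r_b$. Put
\begin{align*}
M&=\{w\in\CC^n\;:\;w_i\ne0,\ \text{ and }w_i\ne w_{i'}\text{ whenever }i\ne i',\ j(i)=j(i')\},\\
M_0&=M\cap\{w_1+\dots+w_n=0\}.
\end{align*}
Let $\widetilde M$ be the universal cover of $M$, and let $\widehat M_0\subset\widetilde M$ be the preimage of $M_0$.

\begin{lemma}\label{lem:local}
The group $H_{n-2}(\widehat M_0;\ZZ)$ has infinite rank.
\end{lemma}

\begin{proof}
The space $M$ is the product of the ordered configuration spaces $\Conf_{r_j}(\CC^*)$. So it is aspherical, and its Poincar\'e polynomial $\prod_j\prod_{i=1}^{r_j}(1+it)$ has degree $n$. The coordinate $w_1$ gives compatible splittings
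\[
M\cong\CC^*\times\PP M,\qquad M_0\cong\CC^*\times\PP M_0.
\]
Hence $\PP M$ is aspherical, and $G=\pi_1(\PP M)$ satisfies $H_{n-1}(G;\ZZ)\ne0$. In particular $G$ is infinite, being the fundamental group of a non-contractible aspherical manifold.

Every non-zero intersection of the hyperplanes removed from $\CC^n$ contains a non-zero vector with entries in $\{0,1\}$. So it is not contained in $\{\sum w_i=0\}$. By Theorem~\ref{thm:ZL}, the pair $(\PP M,\PP M_0)$ is $(n-2)$-connected. Also, $\PP M_0$ is a smooth affine variety of dimension $n-2$, so it has the homotopy type of a CW complex of dimension at most $n-2$. Therefore $\widehat M_0$ is homotopy equivalent to a free $G$-complex $C$ which is $(n-3)$-connected and has dimension at most $n-2$.

If $H_{n-2}(C)=0$, then the cellular chains of $C$ form a free resolution of $\ZZ$ over $\ZZ G$ of length $n-2$. This contradicts $H_{n-1}(G)\ne0$. So $C$ has a non-zero cycle in its top dimension. Infinitely many $G$-translates of this cycle have pairwise disjoint supports, and they are linearly independent in homology.
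\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:sharp}
For every $\lambda$, the space $\widehat M_0$ is a homotopy retract of $\QQ_\lambda$. Consequently $H_\kappa(\QQ_\lambda;\ZZ)$ has infinite rank.
\end{theorem}

\begin{proof}
Write each marked curve as $X=\CC/(\ZZ+\tau\ZZ)$, and order the set $\triangle$. Choose lifts of the points of $P\cup\triangle$ to the universal cover of $\Sigma$. The marking turns them into continuous functions $p_j,z_i\colon\TT_\triangle\to\CC$, which we normalize by $p_1=0$.

Up to a constant lattice vector, the second component of $\alpha$ is $\sum z_i-\sum r_jp_j$. After changing the lift of the first point of $\triangle$, we may therefore assume that $\QQ_\lambda$ is given by $\sum z_i=\sum r_jp_j$. The formula $w_i=z_i-p_{j(i)}$ defines a map $w\colon\TT_\triangle\to M$ with $w^{-1}(M_0)=\QQ_\lambda$. As $\TT_\triangle$ is simply connected, it lifts to
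\[
\widetilde w\colon\TT_\triangle\to\widetilde M,\qquad \widetilde w(\QQ_\lambda)\subset\widehat M_0.
\]

To go in the other direction, fix $X\in\TT$. Let $M^\varepsilon$ be the intersection of $M$ with a small ball around $0$, and let $\widetilde M^\varepsilon$ be its preimage in $\widetilde M$. Radial rescaling shows that
\[
(\widetilde M^\varepsilon,\ \widetilde M^\varepsilon\cap\widehat M_0)\hookrightarrow(\widetilde M,\widehat M_0)
\]
is a homotopy equivalence of pairs. For $w\in M^\varepsilon$, the points $p_{j(i)}+w_i$ form a reduced divisor on $X\setminus P$. This family of divisors lifts to a map $s\colon\widetilde M^\varepsilon\to\TT_\triangle$.

The surface braid group realizes every permutation of the $z_i$ and every change of their lifts. So we can choose $s$ with $z_i\circ s=p_{j(i)}+w_i$ for all $i$. Then $s$ maps $\widetilde M^\varepsilon\cap\widehat M_0$ into $\QQ_\lambda$, and $\widetilde w\circ s$ is the restriction of a deck transformation of $\widetilde M$. This proves the first claim. The second follows from Lemma~\ref{lem:local}.
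\end{proof}

\section{Main results}\label{sec:main}

\subsection{Marked surfaces}

\begin{theorem}\label{thm:main}
Let $\surf$ be an unpunctured marked surface of genus $g\ge1$, and put $\kappa=2g+2b+m-4$. Then $\Stap(\surf)$ is $(\kappa-1)$-connected. If $g=1$, then $H_\kappa(\Stap(\surf);\ZZ)$ has infinite rank and $\pi_\kappa\Stap(\surf)\ne0$.
\end{theorem}

\begin{proof}
We have $\kappa=\aleph-2g\ge1$, so the data of Lemma~\ref{lem:compare} satisfy \eqref{eq:data}. By that lemma and Theorem~\ref{thm:KQ}, the space $\Stap(\surf)$ is homotopy equivalent to a connected component of a $\ZZ^{b-1}$-covering of some $\QQ_\lambda$.

This covering is trivial. If $\kappa\ge2$, that is because $\QQ_\lambda$ is simply connected by Theorem~\ref{thm:conn}. If $\kappa=1$, it is because $b=1$. Hence $\Stap(\surf)\simeq\QQ_\lambda$. Now apply Theorems~\ref{thm:conn} and~\ref{thm:sharp} and the Hurewicz theorem.
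\end{proof}

\begin{corollary}\label{cor:sc}
For $g\ge1$, the space $\Stap(\surf)$ is simply connected if and only if $\surf$ is not the once-marked torus.
\end{corollary}

\subsection{Closed surfaces and general strata}
The projectivized stratum is the orbifold quotient of $\QQ$ by the mapping class group of $(\Sigma,P\cup\triangle)$. So Theorem~\ref{thm:conn} has the following form.

\begin{corollary}
Consider a projectivized stratum of $d$-differentials of genus $g\ge1$ with $n\ge2g+2$ simple zeros, and with any further zeros and poles. Its orbifold homotopy groups $\pi_i$ vanish for $2\le i<n-2g$. Its orbifold fundamental group embeds into the mapping class group of the surface marked at all zeros and poles.
\end{corollary}

For example, the orbifold universal cover of the principal stratum of holomorphic quadratic differentials is $(2g-5)$-connected for $g\ge3$.

Haiden \cite{H} constructed a 3-Calabi--Yau category $\mathcal C_{g,b}$ for quadratic differentials with simple zeros and $b$ simple poles. By \cite[Theorem~1.1]{H}, a component $\Stap(\mathcal C_{g,b})$ of its stability space is a component of the moduli space of marked differentials of this type. Here the marking includes a homotopy from the horizontal foliation to a fixed line field.

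\begin{corollary}
Let $g\ge1$ and $\kappa=2g+b-4\ge1$. Then $\Stap(\mathcal C_{g,b})$ is $(\kappa-1)$-connected. If $g=1$, its $\kappa$th homology group has infinite rank.
\end{corollary}

\begin{proof}
Take $d=2$, $k_j=-1$ and $n=4g+b-4$. For a given differential, the homotopies of line fields form a $\ZZ$-torsor, and the rescaling $\varphi\mapsto e^{t}\varphi$ with $t=2\pi i$ acts as a generator. So $\Stap(\mathcal C_{g,b})$ is a principal $\CC$-bundle over some $\QQ_\lambda$. Theorems~\ref{thm:conn} and~\ref{thm:sharp} apply.
\end{proof}

\subsection{The once-marked torus}
We now look more closely at the exception in Corollary~\ref{cor:sc}. In this case the higher homotopy groups all vanish.

\begin{proposition}
For the once-marked torus, $\Stap(\surf)$ is aspherical. Its fundamental group is the kernel of a homomorphism from the Artin group of type $F_4$ to the mapping class group of $\surfo$.
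\end{proposition}

\begin{proof}
Let $\varphi$ have three simple zeros and a triple pole $p$ on a curve $X$ of genus one. Each holomorphic differential $\omega\ne0$ is the invariant differential of a Weierstrass equation for $(X,p)$. The coordinate $x$ is determined up to a constant, and $y$ is determined up to $H^0(X,2p)$. Replacing $\omega$ by $u\omega$ multiplies $y\omega^2$ by $u^{-1}$. So $(X,\varphi)$ has a unique normal form
\[
y^2+a_1xy+a_3y=x^3+a_4x+a_6,\qquad \varphi=y\Big(\frac{dx}{2y+a_1x+a_3}\Big)^2.
\]
The conditions on $(a_1,a_3,a_4,a_6)\in\CC^4$ are that the curve is smooth and transverse to the line $y=0$. They describe the complement of the discriminant of the boundary singularity $F_4$, which is the regular orbit space of the Weyl group of type $F_4$ \cite{A}. That space is a classifying space for the Artin group \cite{De}. By Theorem~\ref{thm:KQ}, $\Stap(\surf)$ is its covering associated to the monodromy on framings.
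\end{proof}

For monodromy kernels of this kind in types $E_6$ and $E_7$, see \cite{Gi}.

Since Corollary~\ref{cor:sc} disagrees with \cite{KQ} for this surface, we add a check which uses no differentials. The quiver $Q$ of the once-marked torus has vertices $1,2,3,4$ and arrows
\[
a_1,a_2\colon1\to2,\quad b_1\colon2\to3,\quad c_1\colon3\to1,\quad b_2\colon2\to4,\quad c_2\colon4\to1,\quad d\colon3\to4.
\]
We compose paths from left to right. By \cite[Proposition~9.9]{GLS}, it has two non-degenerate potentials up to right equivalence:
\[
W=a_1b_1c_1+a_2b_2c_2,\qquad W'=a_1b_1c_1+a_1b_2c_2+a_2b_1dc_2.
\]
The first one defines $\D_{fd}(\surf)$. Let $S_i$ be the simple modules, with the convention that arrows $i\to j$ give a basis of $\Ext^1(S_i,S_j)$. Put $\phi_i=\phi_{S_i}$ and $E=\phi_1\phi_2(S_4)$.

\begin{proposition}\label{prop:braid}
The braid relation
\begin{equation}\label{eq:braid}
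\phi_3\phi_E\phi_3\cong\phi_E\phi_3\phi_E
\end{equation}
holds for the potential $W$. For the potential $W'$, its two sides act differently on the set of reachable hearts.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be modules with disjoint supports. Calabi--Yau duality gives
\[
\dim\Hom^\ZZ(A,A')=\dim\Ext^1(A,A')+\dim\Ext^1(A',A).
\]
An element of $\Ext^1(A,A')$ is a choice of linear maps for the arrows from the support of $A$ to that of $A'$, subject to the Jacobian relations.

The object $\phi_2(S_4)$ is the module $2\to4$ with $b_2\ne0$. Consider its extensions with $S_1$. The relations force $c_2=0$. They also force $a_2=0$ for $W$, and $a_1=0$ for $W'$. Hence $E$ is the uniserial module $1\to2\to4$, whose non-zero arrows are $a_1,b_2$ for $W$ and $a_2,b_2$ for $W'$.

The extensions between $S_3$ and $E$ use the arrows $c_1,d$ in one direction and $b_1$ in the other. For $W$, the relations $c_1a_1=0$ and $a_1b_1=0$ leave only $d$. So $\dim\Hom^\ZZ(S_3,E)=1$, and \eqref{eq:braid} holds by \cite{ST}. For $W'$, we have $a_1=c_2=0$ on $E$, and the relations impose no condition on either extension. So $\dim\Hom^\ZZ(S_3,E)=3$.

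Suppose that, for $W'$, the two sides of \eqref{eq:braid} act in the same way on reachable hearts. An autoequivalence which fixes the canonical heart and its simple tilts fixes each $S_i$. So both sides agree on $S_3$. Put $E'=\phi_E(S_3)$ and $E''=\phi_3(E')$. As $\phi_3(S_3)=S_3[-2]$, we obtain
\[
\phi_E(E'')\cong E''[-2].
\]
Let $\delta=\Hom^\ZZ(\Gamma_3,-)$, where $\Gamma_3$ is the summand of $\Gamma$ at the vertex $3$. Then $\delta(E)=0$, so $\delta\circ\phi_E\cong\delta$. Thus the finite dimensional graded space $\delta(E'')$ is isomorphic to its shift by $2$, and it must vanish.

On the other hand, the triangles defining the twists give $\dim\delta(E')=1$ and
\[
\dim\Hom^\ZZ(S_3,E')\ge3\cdot3-2=7.
\]
Hence $\dim\delta(E'')\ge7-1>0$, which is a contradiction.
\end{proof}

\begin{remark}
King--Qiu deduce simple connectedness from an isomorphism between the cluster braid group and the spherical twist group. The cluster braid group is defined from the cluster exchange graph and its quivers, which do not depend on the non-degenerate potential \cite{CKLP}. For every such potential, its generators act on reachable hearts through the twists $\phi_i$ \cite[\S2]{KQ}. Since $\phi_E\cong\phi_1\phi_2\phi_4\phi_2^{-1}\phi_1^{-1}$, the relation \eqref{eq:braid} is a word in these generators. Proposition~\ref{prop:braid} shows that this word is non-trivial in the cluster braid group of $Q$, although it acts trivially on $\D_{fd}(\surf)$. So the isomorphism does fail for the once-marked torus.
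\end{remark}

\appendix
\section{Submersions which are fibrations in a range}\label{app}

A map is a \emph{Serre microfibration} if every homotopy lifting problem for a disc has a solution on some initial time interval. We use the following two results.
\begin{itemize}
\item A Serre microfibration with $(k-1)$-connected fibres is $k$-connected \cite[Proposition~2.6]{GRW}. This extends a lemma of Weiss.
\item Let $\{Z_V\}$ be open subsets of a space $Z$, indexed monotonically by a poset $\mathcal V$. Suppose that for each $z\in Z$, the subposet $\{V\mid z\in Z_V\}$ has a weakly contractible nerve. Then $Z$ is the homotopy colimit of the $Z_V$ \cite[Theorem~A.3.1]{L}.
\end{itemize}
For a map $p\colon Y\to B$, we write $Y_\beta$ and $Y_V$ for the preimages of a point $\beta$ and of a subset $V$.

\begin{lemma}\label{lem:sub}
Let $p\colon Y\to B$ be a smooth submersion onto a contractible manifold, and let $k\ge1$. Suppose that $B$ is covered by open sets $U$, each with a closed submanifold $Y'\subset Y_U$, such that
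\begin{numbers}
\item $Y'\to U$ is a submersion and a locally trivial fibration;
\item $(Y_\beta,Y'_\beta)$ is $k$-connected for every $\beta\in U$.
\end{numbers}
Then $Y_\beta\to Y$ is bijective on $\pi_i$ for all $i<k$ and all $\beta\in B$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the poset of open subsets of $B$ which are diffeomorphic to a Euclidean space and are contained in one of the sets $U$.

\smallskip\noindent\textbf{Step I.}
Fix $V\in\mathcal V$ and identify it with a Euclidean space. We show that $Y'_V\subset Y_V$ is $k$-connected. Let $Z$ be the space of Moore paths $\gamma\colon[0,\ell]\to Y_V$ which lie in a single fibre of $p$ and end in $Y'$. Define $e\colon Z\to Y_V$ by $e(\gamma)=\gamma(0)$. The fibres of $e$ are the homotopy fibres of the inclusions $Y'_\beta\subset Y_\beta$, so they are $(k-1)$-connected.

We claim that $e$ is a Serre microfibration. Choose a Riemannian metric on $Y_V$, and an Ehresmann connection for $p$ which is tangent to $Y'$ along $Y'$. Let $\gamma_x\in Z$ be a family parametrized by a disc, and let $y_t(x)$ be a homotopy with $y_0(x)=\gamma_x(0)$. By compactness there is an $\varepsilon>0$ such that the following construction is possible for all $x$ and all $t\le\varepsilon$. Transport $\gamma_x$ along the segment from $p(y_0(x))$ to $p(y_t(x))$. The resulting path ends in $Y'$, and it starts close to $y_t(x)$ in the same fibre. Precede it by the shortest geodesic in that fibre from $y_t(x)$ to its starting point, parametrized by arc length. This lifts the homotopy for $t\le\varepsilon$, and proves the claim.

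Hence $e$ is $k$-connected. Shrinking paths to their endpoints deformation retracts $Z$ onto $Y'_V$, on which $e$ is the inclusion. This completes Step~I.

\smallskip\noindent\textbf{Step II.}
For $\beta\in V$, the inclusion $Y'_\beta\subset Y'_V$ is a homotopy equivalence by $1^\circ$. So Step~I and $2^\circ$ show that $Y_\beta\to Y_V$ is bijective on $\pi_i$ for $i<k$. In other words, it becomes an equivalence after applying the Postnikov truncation $\tau_{<k}$. Consequently, the diagram $V\mapsto\tau_{<k}Y_V$ sends every morphism of $\mathcal V$ to an equivalence.

The poset $\mathcal V$ is a basis for the topology of $B$. So the members of $\mathcal V$ containing a given point form a cofiltered poset, whose nerve is weakly contractible. Therefore
\[
Y\simeq\operatorname*{hocolim}_{V\in\mathcal V}Y_V,\qquad
B\simeq\operatorname*{hocolim}_{V\in\mathcal V}V\simeq|\mathcal V|.
\]
Thus the nerve $|\mathcal V|$ is contractible. Truncation is a left adjoint, so $\tau_{<k}Y$ is the colimit of the $\tau_{<k}Y_V$ among truncated spaces. A diagram of equivalences over a category with contractible nerve has each of its values as its colimit. We conclude that $\tau_{<k}Y_\beta\simeq\tau_{<k}Y_V\simeq\tau_{<k}Y$.
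\end{proof}

\end{document}
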